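# Stable trails in the curvature model of ant chemotaxis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ant model of Bertucci, Rakotomalala and Tomašević has nonlinearly stable, bidirectional trails. They exist for every positive anticipation length and along every closed geodesic direction of the torus, and they can be arbitrarily thin and arbitrarily well aligned. Their cross-section converges to a one-dimensional Keller–Segel spike. They occur far below the instability threshold of the uniform state, which is stable at the same parameters. Without anticipation, in the same regime, every solution converges to the uniform state.

## 1. Introduction

On $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, consider a probability density $f(t,\mathbf x,\theta)$ of ants and a pheromone field $c(t,\mathbf x)$ satisfying
$$
\begin{aligned}
\partial_tf&=\sigma_x\Delta f+\sigma_\theta\partial_\theta^2f-\lambda v\cdot\nabla f-\chi\,\partial_\theta(B[c]f),\\
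\partial_tc&=\sigma_c\Delta c-\gamma c+\varrho[f].
\end{aligned}\tag{1}
$$
Here $v=(\cos\theta,\sin\theta)$, $v^\perp=\partial_\theta v$, $\varrho[f]=\int f\,d\theta$, and
$$B[c]=v^\perp\cdot\nabla c+\tau\,v^\perp\cdot\nabla^2c\,v .$$
The anticipation length $\tau$ was introduced in [1] in order to produce trails: persistent states in which the ants gather on a curve and walk along it.

### Previous results

- Global well-posedness is proved in [1]. Trails are seen numerically in this and closely related models in [1, 2, 3]. Trail formation in a related model was studied earlier in [6].
- Rakotomalala and de Wit [4] construct the global attractor. It is trivial for $\chi$ below a non-explicit threshold. It has dimension at least $4k$ when $\chi/\lambda$ exceeds an explicit linear instability threshold for the wave number $k$ and $\sigma_x,\sigma_\theta$ are small.
- The strongest result on trails that I know is [5]. It constructs small-amplitude lanes and spots by bifurcation from the uniform state. For elliptic pheromone coupling and small $\tau$, it shows that the first spots are stable in a symmetry class and that the lanes are **unstable**. The stabilization of lanes by anticipation is left open there.

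To my knowledge, no stable lane and no concentrated trail has been constructed for any value of the parameters.

### New results

Call a steady state **stable** if it is Lyapunov stable in $H^3(\mathbb T^2\times S^1)\times H^4(\mathbb T^2)$ among data of unit mass, and every nearby solution converges exponentially in that space to a translate of it. No symmetry is imposed on perturbations.

Set
$$K=\frac{\chi\tau}{\sigma_x\sigma_c},\qquad \kappa=\frac\gamma{\sigma_c},\qquad h=\sqrt{\frac{\sigma_x}{\lambda\tau}} .$$
Let $q\in\mathbb Z^2$ be primitive, with polar angle $\theta_q$. Functions on $\mathbb T^2$ that are constant along $q$ are functions of a transverse coordinate $x\in\mathbb S=\mathbb R/|q|^{-1}\mathbb Z$. Integrals over $\mathbb S$ are normalized so that $\int1=1$. Define
$$\mathcal J(U)=\frac12\int(U'^2+\kappa U^2)-K\log\int e^U,\qquad \rho_U=\frac{e^U}{\int e^U}.$$
Let $N_h$ be the $2\pi$-periodized centred Gaussian density of variance $h^2$.

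**Theorem A (stable trails).** *Fix $\sigma_x,\sigma_c,\gamma,\tau,s>0$ and $q$. For almost every $\chi$ with*
$$K>\kappa+4\pi^2|q|^2,$$
*the following holds. Let $U_*$ minimize $\mathcal J$; it is nonconstant and has a single peak. For all sufficiently large $\lambda$, with $\sigma_\theta=s\sigma_xh^4$, system (1) has a smooth, positive, stable steady state $(f,c)$ that is constant along $q$ and satisfies*
$$
\Big\|f-\rho_{U_*}(x)\,\frac{N_h(\theta-\theta_q)+N_h(\theta-\theta_q-\pi)}2\Big\|_{L^1}
+\Big\|\frac{\chi\tau}{\sigma_x}c-U_*\Big\|_{H^4}\le Ch .
$$
*This state persists, and remains stable, under all sufficiently small changes of the seven parameters of (1).*

**Theorem B (the uniform state).**

1. *Fix $\sigma_x,\sigma_c,\gamma,\tau,\chi,s>0$. For large $\lambda$ and $\sigma_\theta=s\sigma_xh^4$, the uniform state $(1/2\pi,1/\gamma)$ is stable.*
2. *Let $\tau\ge0$ and let the other parameters be positive. If*
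$$\chi\Big(\frac\tau{\sigma_x}+\frac1\lambda\Big)<4\pi\sigma_c,$$
*then the global attractor consists of the uniform state alone.*

**Corollary C.** *Fix $\sigma_x,\sigma_c,\gamma,\tau,\delta>0$ and finitely many primitive directions. There is a nonempty open set of $(\chi,\lambda,\sigma_\theta)$ for which the uniform state is stable and, for each of these directions $q$, there is also a stable steady state with the following property. At least $1-\delta$ of its mass lies within $\delta$ of one closed geodesic parallel to $q$ and is oriented within $\delta$ of $\pm q$.*

Thus, for fast ants, trails are governed by $K$, which does not involve $\lambda$. Trails along an axis exist for almost every $K>4\pi^2+\kappa$, and no pattern exists for $K<4\pi$. If $\tau$ is set to zero and the other parameters of Theorem A are kept, Theorem B(2) applies for large $\lambda$. Anticipation is therefore necessary in this regime.

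The stability in Theorem A is local, with a rate and a neighbourhood that depend on $\lambda$. The steady states also solve the system with elliptic pheromone coupling, but their stability is proved only for the parabolic system (1).

### Idea of the proof

An ant that is nearly parallel to a pheromone ridge oscillates rapidly across it. Anticipation acts as a friction on this oscillation. Averaged over the oscillation, the friction exactly balances the translational noise at a Gibbs density; this is identity (8). The Keller–Segel energy then controls perturbations that are constant along the trail. The other perturbations either average out along the paths of the ants, or move too fast to leave a pheromone trace.

The correctors in Section 3 are perturbed test functions of the kind used in averaging theory. Lemma 3 uses the micro–macro idea of hypocoercivity [9].

## 2. Setting and limiting profile

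Rotate coordinates so that $q$ points along the $y$-axis. Rescale time by $\sigma_x$, and put $U=\chi\tau c/\sigma_x$ and $\alpha=\sigma_x/\sigma_c$. Then (1) becomes
$$\partial_tf=\mathcal L_Uf,\qquad \alpha\,\partial_tU=\Delta U-\kappa U+K\varrho[f],\tag{2}$$
where
$$\mathcal L_Uf=\Delta f+sh^4f_{\theta\theta}-\frac{v\cdot\nabla f}{\tau h^2}-\frac1\tau\partial_\theta(B[U]f).$$

For $U=U(x)$, write $\langle\varphi\rangle=\int\rho_U\varphi$ and $\hat\varphi=\varphi-\langle\varphi\rangle$. Critical points of $\mathcal J$ solve $-U''+\kappa U=K\rho_U$, and the Hessian is
$$A_U\varphi=-\varphi''+\kappa\varphi-K\rho_U\hat\varphi .$$
These Keller–Segel steady states are well studied [7, 8]. We prove the facts that we need.

**Lemma 1.** *For $K>\kappa+4\pi^2|q|^2$, minimizers of $\mathcal J$ exist and are smooth. After a translation, each minimizer $U$ is even and strictly decreasing on $(0,1/(2|q|))$. As $K\to\infty$, $\rho_U\rightharpoonup\delta_0$. For almost every such $K$, every minimizer satisfies $\ker A_U=\mathbb RU'$.*

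*Proof.* Existence follows from $\log\int e^U\le\max U\le C\|U\|_{H^1}$, and smoothness from the equation. The Hessian at the constant critical point has the negative eigenvalue $4\pi^2|q|^2+\kappa-K$, so minimizers are nonconstant.

Let $L=-\partial_x^2+\kappa-K\rho_U$. Since $A_U\ge0$, the form of $L$ is nonnegative on a hyperplane. Also $LU'=0$, and $U'$ changes sign. Hence $0$ is the second periodic eigenvalue of $L$. By Sturm's theorem, every nonzero element of $\ker L$ has exactly two zeros, both simple. In particular $U$ has a single peak. It is even about the peak by ODE uniqueness.

Let $Q$ be the quadratic part of $\mathcal J$, and let $\mathcal G$ be the Green function of $-\partial_x^2+\kappa$ with pole at $0$. Then
$$\mathcal J(U)\ge Q(U)-KU(0)=Q(U-K\mathcal G)-\tfrac12K^2\mathcal G(0).$$
Since $\max\mathcal G=\mathcal G(0)$, we also have $\mathcal J(K\mathcal G)=-\frac12K^2\mathcal G(0)+o(K^2)$. So $U/K\to\mathcal G$ in $H^1$, and $\rho_U\rightharpoonup\delta_0$.

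The function $m(K)=\min\mathcal J$ is concave, so it has a second-order Taylor expansion at almost every $K$. Fix such a $K$, a minimizer $U$, and $\varphi\in\ker A_U$. Testing with $U+t\varepsilon\varphi$ gives, for each fixed real $t$,
$$m(K+\varepsilon)\le m(K)-\varepsilon\log\int e^U-t\varepsilon^2\langle\varphi\rangle+O(|\varepsilon|^3).$$
Thus $m''(K)\le-2t\langle\varphi\rangle$ for all $t$. This forces $\langle\varphi\rangle=0$, and so $L\varphi=0$.

The odd part of $\varphi$ is then a multiple of $U'$. Suppose its even part $\varphi_e$ is nonzero. It changes sign exactly at two points $\pm x_0$. We have $\langle\varphi_e\rangle=0$, and $LU=K\rho_U(1-U)$ gives $\langle U\varphi_e\rangle=0$. But $\varphi_e\,(U-U(x_0))$ has one sign and is not identically zero, a contradiction. ∎

Fix such a nondegenerate even minimizer $U_*$, and put $A_*=A_{U_*}$. Let $\mathcal U$ be a small closed ball around $U_*$ in $H^4_{\rm even}(\mathbb S)\subset C^{3,1/2}$, on which $\int U'^2$ is bounded below by a positive constant.

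In what follows $h\to0$. All estimates are uniform in $U\in\mathcal U$ and in the spectral parameter $\mu$, with $\operatorname{Re}\mu\ge0$. The symbol $O(h^\infty)$ means $O(h^n)$ for every $n$.

We write $\mathcal L=\mathcal L_U$ and let $G$ be its formal adjoint. Since $G$ generates a nondegenerate diffusion on a compact connected manifold, the only eigenvalue of $\mathcal L$ in $\operatorname{Re}\mu\ge0$ is $0$. It is simple, with a positive eigenfunction $f_U$ of mass one. By uniqueness, $f_U$ is independent of $y$, even in $\theta$, and invariant under
$$(x,\theta)\mapsto(-x,\pi-\theta).\tag{3}$$

## 3. Confinement of the orientation

Put $u=\cos\theta$ and
$$\omega_r=\exp\Big(\frac{3\min(u^2,r^2)}{8h^2}\Big).$$

**Lemma 2.** *There are $r_0,R_0>0$ with the following property. If $0<r<r'\le r_0$ are fixed and $(\mu-\mathcal L)g=F$, then for small $h$*
$$\|\omega_rg\|_{H^1}\le Ch^{-8}D,\qquad D:=\|g\|_{L^1(|u|\le R_0h)}+\|\omega_{r'}F\|_{L^2}.$$

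*Proof.* Kato's inequality gives $\mathcal L|g|\ge-|F|$. Hence
$$-\int|g|\,Gw\le\int|F|\,w\qquad\text{for }0\le w\in C^2.\tag{4}$$
We use $Ge^w=e^w(Gw+\Gamma w)$, where $\Gamma w=|\nabla w|^2+sh^4w_\theta^2$.

*Step 1: small $|u|$.* On functions of $(x,u)$,
$$G=\partial_x^2+\frac u{\tau h^2}\partial_x+(1-u^2)\Big(\frac{U'}\tau+uU''\Big)\partial_u+sh^4\partial_\theta^2 .$$
Let $\Xi$ be the mean-zero periodic function with $\Xi'=U''+\frac14(U'^2-\int U'^2)$. Set
$$\Phi=\frac{u^2}{2h^2}-(1-u^2)(U+\tau uU')+\frac{\tau h^2u}{h^2+u^2}\,\Xi(x).$$
The terms of order $h^{-2}$ in $G\Phi$ cancel. With $\epsilon=|u|+h+h^2/(h^2+u^2)$, we find
$$G\Phi=-U''-U'^2+\Xi'+O(\epsilon),\qquad \Gamma\Phi=U'^2+O(\epsilon).$$
Thus $G\Phi+\frac34\Gamma\Phi=-\frac14\int U'^2+O(\epsilon)$. For small $r_0$ and large $R_0$, the function $W=e^{3\Phi/4}\asymp e^{3u^2/(8h^2)}$ therefore satisfies
$$GW\le-c_0W+C\mathbf 1_{|u|\le R_0h}\qquad\text{on }|u|\le2r_0 .$$

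Let $\Theta$ be smooth, concave and nondecreasing, equal to $t$ for $t\le1$ and constant for $t\ge2$. Put $\Lambda=\max_{|u|\le r'}W$ and $w=\Lambda\Theta(W/\Lambda)$. Then $w\le C\omega_{r'}$ and $Gw\le\Theta'(W/\Lambda)\,GW$. Moreover $w$ is constant on $|u|\ge2r_0$. So (4) gives
$$\int_{|u|\le r'}\omega_{r'}|g|\le CD.\tag{5}$$

*Step 2: the remaining angles.* Fix $r_1\in(r,r')$. By the symmetry (3), it suffices to work on $|\theta|\le\arccos r_1$. Put $\Psi^0=(U+\tau uU')\tan\theta$. For fixed $\eta\ne0$, consider
$$\Psi_\eta=\eta(h^{-2}\theta+\Psi^0)+h^2\Psi^1 .$$
Again the terms of order $h^{-2}$ cancel. If $\Psi^1$ is bounded in $C^2$, then
$$G\Psi_\eta+\Gamma\Psi_\eta=E+\frac u\tau\Psi^1_x+O(h^2),$$
where
$$E=\eta\big(\Psi^0_{xx}+\tau^{-1}B[U]\Psi^0_\theta\big)+\eta^2\big((\Psi^0_x)^2+s\big).$$
Integration by parts gives
$$\int E\,dx\ge\eta\,\frac{\sin^3\theta}{\cos\theta}\int U'^2+s\eta^2 .$$
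This is at least $\frac34s\eta^2$ where $\eta\theta\ge0$ or $|\theta|\le\delta$, for some $\delta=\delta(\eta)>0$.

The function $E$ is uniformly Hölder continuous. Mollify it in $x$ to obtain $\tilde E$ with $|\tilde E-E|\le s\eta^2/4$. Choose $\Psi^1$ of mean zero in $x$ with $\frac u\tau\Psi^1_x=\int E\,dx-\tilde E$. Then $Ge^{\Psi_\eta}\ge\frac14s\eta^2e^{\Psi_\eta}$ on the set just described. Elsewhere, $e^{\Psi_\eta}$ and $Ge^{\Psi_\eta}$ are exponentially small.

Take $\eta=\frac3{16}(r_1^2-r^2)$ and $Z=e^{\Psi_\eta}+e^{\Psi_{-\eta}}$. It follows that
$$GZ\ge c_0,\qquad Z+h^2|Z_\theta|\le\Lambda':=Ce^{2\eta/h^2}.$$
Apply (4) to $\Lambda'-Z$ multiplied by a fixed cutoff in $\theta$ that vanishes for $u\le r_1$ and equals $1$ for $u\ge r'$. Using (5), we obtain
$$\int_{u\ge r'}|g|\le C\Lambda'\Big(\int_{r_1\le u\le r'}|g|+\int_{u\ge r_1}|F|\Big)\le Ce^{-3r^2/(8h^2)}D .$$
Hence $g_1=\omega_rg$ satisfies $\|g_1\|_{L^1}\le CD$.

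*Step 3: regularity.* Test the equation with $\omega_r^2\bar g$, using $|\partial_\theta\omega_r|\le h^{-2}\omega_r$. This gives
$$\|\nabla g_1\|_2^2+sh^4\|\partial_\theta g_1\|_2^2\le Ch^{-2}\|g_1\|_2^2+D^2 .$$
Nash's inequality $\|g_1\|_2\le C\|g_1\|_{H^1}^{3/5}\|g_1\|_1^{2/5}$ finishes the proof. ∎

## 4. Estimates in the two beams

### Beam coordinates

Near the two directions of the trail, write $\theta=\pm(\pi/2-hp)$. The operator becomes
$$\mathcal Lg=\Delta g+sh^2g_{pp}-\frac{\sin(hp)\,g_x\pm\cos(hp)\,g_y}{\tau h^2}-\partial_p(b[U]g),$$
where
$$\tau h\,b[\varphi]=\cos(hp)\varphi_x\mp\sin(hp)\varphi_y+\tfrac\tau2\sin(2hp)(\varphi_{xx}-\varphi_{yy})\pm\tau\cos(2hp)\varphi_{xy}.$$

On $\mathbb T^2\times\mathbb R$, define
$$M=\rho_U(x)\frac{e^{-p^2/2}}{\sqrt{2\pi}},\qquad \tilde M=(1+\tau hpU')M,$$
and the norms
$$\|z\|^2=\int M|z|^2,\qquad \|z\|_V^2=\|z\|^2+\|\nabla z\|^2+h^2\|z_p\|^2,\qquad \|F\|_*=\sup_{\|w\|_V\le1}\Big|\int F\bar w\Big|.$$
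Here $\nabla$ is the spatial gradient. Note that $\|F\|_*\le\|F/M\|$.

Let $P=\log(1/h)$. Let $\zeta(p)$ be a fixed smooth cutoff rescaled by $P$, equal to $1$ on $|p|\le P$ and supported in $|p|<2P$. On its support, $\tilde M/M=1+o(1)$. For a function $g(\mathbf x,\theta)$, put
$$g^\pm(\mathbf x,p)=2h\,\zeta(p)\,g\big(\mathbf x,\pm(\pi/2-hp)\big).$$

Outside the two sets $|p|\le P$, we have $\omega_r\ge c_0e^{3P^2/8}$. On $P\le|p|\le2P$, we have $\omega_rM^{1/2}\ge c_0e^{P^2/8}$. Since $e^{-P^2/8}=O(h^\infty)$,
$$\|(\mathcal Lg)^\pm-\mathcal Lg^\pm\|_*+\Big\|\varrho[g]-\tfrac12\int(g^++g^-)\,dp\Big\|_{H^1}=O(h^\infty)\|\omega_rg\|_{H^1}.\tag{6}$$
Likewise, inserting or removing $\zeta$ in an explicit term with Gaussian decay in $p$ costs $O(h^\infty)$.

### The Gibbs balance

On functions independent of $y$,
$$\mathcal L=-\frac1{\tau h}T+\mathcal D+\frac h\tau T_2+O(h^2),\tag{7}$$
where
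$$T=p\partial_x+U'\partial_p,\qquad \mathcal Dg=g_{xx}-U''\partial_p(pg),\qquad T_2g=\tfrac16p^3g_x+\tfrac12U'\partial_p(p^2g).$$
The remainder in (7) has order one in $x$ and order two in $p$, with coefficients of polynomial growth in $p$. We have
$$TM=0,\qquad \mathcal DM=(U'^2+p^2U'')M=M\,T(pU').\tag{8}$$
Consequently
$$\mathcal L\tilde M=hM\,\Pi_h(p;U',U'',U'''),\tag{9}$$
where $\Pi_h$ is a polynomial in its last three arguments. Its coefficients are polynomially bounded in $p$, uniformly in $h$.

**Lemma 3.** *Let $z$ be supported in $|p|\le2P$, and let $(\mu-\mathcal L)(\tilde Mz)=F$. Then*
$$\tfrac12\big(\|\nabla z\|^2+sh^2\|z_p\|^2\big)\le\operatorname{Re}\int F\bar z+o(1)\|z\|^2.\tag{10}$$
*If $z$ is independent of $y$, then also*
$$\|z\|\le C\Big(\|z_x\|+h\|z_p\|+h\|F\|_*+\Big|\int\tilde Mz\Big|\Big).\tag{11}$$

*Proof.* Integration by parts gives
$$\operatorname{Re}\int F\bar z=\int\tilde M\big(\operatorname{Re}\mu\,|z|^2+|\nabla z|^2+sh^2|z_p|^2\big)-\frac12\int|z|^2\mathcal L\tilde M .$$
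Together with (9), this proves (10).

For (11), let $a(p)=\langle z(\cdot,p)\rangle$. Poincaré's inequality gives $\|z-a\|\le C\|z_x\|$. Expand $a=\sum a_nH_n$ in orthonormal Hermite polynomials, so that
$$H_n'=\sqrt nH_{n-1},\qquad (p-\partial_p)H_{n-1}=\sqrt nH_n.$$
We have $a_0=\int\tilde Mz+o(1)\|z\|$. With $\nu=\tau h\mu$, define
$$j=\sum_{n>|\nu|^2}\frac{a_n}{\sqrt n}H_{n-1},\qquad w=\frac1{\bar\nu}\sum_{1\le n\le|\nu|^2}a_nH_n+\frac{U'}{\langle U'^2\rangle}\,j .$$
The first term of $w$ is absent if $|\nu|<1$. The Hermite identities give
$$(1+|\nu|)\|w\|+\|w_p\|+\|(1+|p|)w_x\|\le C\|a-a_0\|.\tag{12}$$

Put $Y=(\bar\nu-T)w$. Then $\|Y\|\le C\|a-a_0\|$. Since $\langle U'\rangle=0$ and $\langle U''\rangle=-\langle U'^2\rangle$,
$$\langle Y\rangle=\sum_{1\le n\le|\nu|^2}a_nH_n+(pj-j')=a-a_0 .$$

On functions independent of $y$,
$$\tau hG-T=\Big(\frac{\sin hp}h-p\Big)\partial_x+\Big((\cos hp-1)U'+\tfrac\tau2\sin(2hp)U''\Big)\partial_p+\tau h\partial_x^2+\tau sh^3\partial_p^2.\tag{13}$$
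Test the equation with $\tau h\bar w$, and integrate the last two terms of (13) by parts once. By (12),
$$\Big|\int Mz\bar Y\Big|\le\big(Ch\|F\|_*+o(1)\|z\|_V\big)\|a-a_0\| .$$
On the other hand, $\int Mz\bar Y=\|a-a_0\|^2+\int M(z-a)\bar Y$. Hence
$$\|a-a_0\|\le C\|z_x\|+Ch\|F\|_*+o(1)\|z\|_V,$$
and (11) follows. ∎

## 5. Construction of the trail

Lemma 2 with $F=0$ gives
$$\|\omega_{r_0/2}f_U\|_{H^1}\le Ch^{-8}.\tag{14}$$
By (6) and evenness in $\theta$, we have $f_U^+=f_U^-$, $\int f_U^+=1+O(h^\infty)$ and $\|\mathcal Lf_U^+\|_*=O(h^\infty)$.

**Lemma 4.** *Write $f_U^\pm=\zeta\tilde M+R$. Then*
$$\|R/\tilde M\|_V\le Ch^2,\qquad \|\mathcal LR\|_*\le Ch,\qquad \|\varrho[f_U]-\rho_U\|_{H^2}\le Ch .$$

*Proof.* Direct computation gives
$$
\begin{aligned}
M^{-1}\mathcal D(pU'M)&=p(U'''+U'U''+U'^3)+p^3U'U''=T\big(U''+\tfrac12(1+p^2)U'^2\big),\\
M^{-1}T_2M&=U'(p-p^3/3)=T\big(p^2/2-p^4/12\big).
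\end{aligned}
$$
Set
$$w_2=\tau^2\big(U''+\tfrac12(1+p^2)U'^2\big)+p^2/2-p^4/12 .$$
By (7) and (8), the terms of order $h^{-1}$, $1$ and $h$ in $\mathcal L(\tilde M+h^2w_2M)$ vanish. What remains is $O(h^2)$ in $\|\cdot\|_*$, since $U$ is bounded in $H^4$.

Define $z$ by $\tilde Mz=R-h^2\zeta w_2M$. Then $\|\mathcal L(\tilde Mz)\|_*+|\int\tilde Mz|\le Ch^2$. Combining (10) and (11) gives $\|z\|_V\le Ch^2$, which proves the first bound. The second follows from (9).

Since $\int\tilde M\,dp=\rho_U$, we get $\|\varrho[f_U]-\rho_U\|_{H^1}\le Ch^2$. Integrating the stationary equation in $\theta$ gives
$$\tau h^2\,\varrho[f_U]''=\partial_x\int uf_U\,d\theta .$$
In $H^1$,
$$\int uf_U\,d\theta=\int\sin(hp)(\tilde M+R)\,dp+O(h^\infty)=\tau h^2e^{-h^2/2}\rho_U'+O(h^3).$$
This proves the third bound. ∎

A steady state of (2) is given by a solution of $-U''+\kappa U=K\varrho[f_U]$. With $U=U_*+\phi$, this equation reads
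$$\phi=KA_*^{-1}\big(\varrho[f_U]-\rho_{U_*}-D\rho_{U_*}\phi\big),$$
where $D\rho$ is the derivative of $U\mapsto\rho_U$. The operator $A_*:H^4_{\rm even}\to H^2_{\rm even}$ is invertible by Lemma 1.

By Lemma 4, the right side has $H^4$ norm at most $C(h+\|\phi\|_{H^4}^2)$. It therefore maps a closed ball of radius $O(h)$ in $H^4_{\rm even}$ into itself. This ball is convex and compact in $C^2$. The map is continuous in that topology, by elliptic estimates and uniqueness of $f_U$. Schauder's theorem gives a fixed point.

From now on $(f,U)=(f_U,U)$ denotes this steady state. It is smooth by elliptic regularity, and $\|U-U_*\|_{H^4}\le Ch$. Lemma 4 and (14) give the $L^1$ estimate of Theorem A.

## 6. Stability of the trail

The linearization of (2), acting on pairs with $\int g=0$, is
$$\mathbb L(g,\varphi)=\Big(\mathcal Lg-\tfrac1\tau\partial_\theta(B[\varphi]f),\ \ \alpha^{-1}\big(\Delta\varphi-\kappa\varphi+K\varrho[g]\big)\Big).$$
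Its kernel contains the translation mode $X_0=(f_x,U')$.

A function has *mode $k$* if $\partial_y$ acts on it as $ik$, where $k\in2\pi|q|^{-1}\mathbb Z$. The operator $\mathbb L$ preserves modes. The modulus of a function $\phi$ of one mode depends only on $x$, so
$$\|\phi\|_\infty\le C(\|\phi\|_2+\|\phi_x\|_2).\tag{15}$$
All estimates below are uniform in $k$.

### The remainder is negligible

Lemma 4 alone bounds the contribution of $R$ to $\mathbb L$ only by $O(1)$. The equation for $R$ improves this.

**Lemma 5.** *If $\varphi$ has mode $k$, then $\|\partial_p(b[\varphi]R)\|_*=o(1)\|\varphi\|_{H^3}$.*

*Proof.* We first show that, for $w$ independent of $y$,
$$\Big|\int Rw_p\Big|=o(h)\|w\|_V.\tag{16}$$
For $\delta>0$, write $1=\eta_\delta+U'\xi_\delta$, where
$$\eta_\delta=\frac{\delta^2}{\delta^2+U'^2},\qquad \xi_\delta=\frac{U'}{\delta^2+U'^2}.$$
By (15), applied at each $p$, and by Lemma 4,
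$$\Big|\int\eta_\delta Rw_p\Big|\le C\|\eta_\delta\|_2\,\|R/\tilde M\|_V\|w_p\|\le Ch\|\eta_\delta\|_2\|w\|_V .$$
Next test $\mathcal LR$ with $\tau h\,\xi_\delta w$, use (13), and isolate the term $U'\partial_p$ of $T$. This gives
$$\Big|\int U'\xi_\delta Rw_p\Big|\le C_\delta\big(h\|\mathcal LR\|_*+P\|R/\tilde M\|_V\big)\|w\|_V\le C_\delta Ph^2\|w\|_V .$$
Now $U'\to U_*'$ uniformly, and $U_*'$ has only two zeros. Hence $\lim_{\delta\to0}\limsup_{h\to0}\|\eta_\delta\|_2=0$, which proves (16).

To estimate the dual norm, it suffices to test with $w$ of mode $k$. Then $w_1=\tau h\,b[\varphi]\bar w$ is independent of $y$. By (15),
$$\|w_1\|_V\le C\|\varphi\|_{H^3}\|w\|_V,\qquad \|\partial_pb[\varphi]\|_\infty\le C\|\varphi\|_{H^3}.$$
The lemma now follows from (16), Lemma 4 and the identity
$$\int b[\varphi]R\,\bar w_p=\frac1{\tau h}\int R\,\partial_pw_1-\int R\,\partial_pb[\varphi]\,\bar w .\qquad∎$$

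### The spectrum

**Proposition 6.** *Let $h$ be small and $\operatorname{Re}\mu\ge0$. Suppose that $X=(g,\varphi)$ is smooth, $\beta\in\mathbb C$, and*
$$(\mu-\mathbb L)X=\beta X_0,\qquad \int g=0,\qquad \int\varphi U'=0 .$$
*Then $X=0$ and $\beta=0$.*

*Proof.* We may assume that $X$ has a single mode $k$, with $\beta=0$ if $k\ne0$. In each case below we write
$$g^\pm=\zeta g^\pm_{\rm app}+\tilde Mz^\pm,$$
with an explicit $g^\pm_{\rm app}$ satisfying $\|g^\pm_{\rm app}\|_{L^1}\le C\|\varphi\|_{H^3}$. Put
$$\mathcal N=\|\varphi\|_{H^3}+|\mu|\,\|\varphi\|_{H^1}+|\beta|+\|z^+\|_V+\|z^-\|_V .$$
We will prove $\mathcal N=o(\mathcal N)$. This gives $\varphi=0$ and $\beta=0$. Then $(\mu-\mathcal L)g=0$ and $\int g=0$, so $g=0$.

Lemma 2, together with (14) and (15), gives $\|\omega_{r_0/4}g\|_{H^1}\le Ch^{-16}\mathcal N$. So all cutoff errors are $O(h^\infty)\mathcal N$. By Lemmas 4 and 5, in the norm $\|\cdot\|_*$,
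$$(\mu-\mathcal L)g^\pm=S+\beta U'M+o(\mathcal N),\qquad S:=-\partial_p(b[\varphi]\tilde M).\tag{17}$$
The pheromone equation is
$$(\alpha\mu+\kappa-\Delta)\varphi=K\varrho[g]+\alpha\beta U'.\tag{18}$$
By Fourier series, it implies
$$\|\varphi\|_{H^3}+|\mu|\,\|\varphi\|_{H^1}\le C\big(\|\varrho[g]\|_{H^1}+|\beta|\big).\tag{19}$$

**Case $k\ne0$.** Say that an expression has *size $a$ in $H^n$* if it is a sum of a bounded number of terms $M\phi(\mathbf x)e(p)$ with $\|\phi\|_{H^n}\le Ca$. Here $e$ and each of its derivatives must be polynomially bounded, uniformly in $h$. The formula for $b$ gives
$$S=S_0+S_1,\qquad S_0=\frac{1\pm i\tau k}{\tau h}\,\varphi_x\,pM,$$
where $S_1$ has size $\|\varphi\|_{H^{n+2}}$ in $H^n$ for $n=0,1$.

Suppose first that $|\mu|\ge|k|/(2\tau h^2)$. Take $g^\pm_{\rm app}=0$. Since $\|\varphi\|_{H^2}\le|\mu|^{-1/2}\mathcal N$ by interpolation,
$$\|S\|_*\le C\big(h^{-1}|k|\,\|\varphi\|_{H^1}+\|\varphi\|_{H^2}\big)\le Ch\mathcal N .$$

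Suppose next that $|\mu|<|k|/(2\tau h^2)$. Then $d=\mu\pm ik/(\tau h^2)$ satisfies $|d|\ge|k|/(2\tau h^2)$. Write $\mu-\mathcal L=d-\Delta-\mathcal L_1$, where
$$\mathcal L_1=sh^2\partial_p^2-\frac{\sin hp}{\tau h^2}\partial_x\pm\frac{1-\cos hp}{\tau h^2}\partial_y-\partial_p(b[U]\,\cdot\,).$$
For $n=1,2$, the operator $\mathcal L_1$ maps size $a$ in $H^n$ to size $a/h$ in $H^{n-1}$. Take
$$g^\pm_{\rm app}=g_1+g_2,\qquad g_1=d^{-1}S_0,\qquad g_2=d^{-1}(S_1+\mathcal L_1g_1).$$
Then $g_1$ has size $h\mathcal N$ in $H^2$, and $g_2$ has size $h^2\mathcal N$ in $H^1$. Therefore
$$\|(\mu-\mathcal L)g^\pm_{\rm app}-S\|_*=\|\Delta(g_1+g_2)+\mathcal L_1g_2\|_*\le Ch\mathcal N .$$

In both situations, (17) gives $\|(\mu-\mathcal L)(\tilde Mz^\pm)\|_*=o(\mathcal N)$. Since $\|\nabla z^\pm\|\ge|k|\,\|z^\pm\|$, estimate (10) yields $\|z^\pm\|_V=o(\mathcal N)$. By (6), $\|\varrho[g]\|_{H^1}=o(\mathcal N)$. Now (19) gives $\mathcal N=o(\mathcal N)$.

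**Case $k=0$.** The source terms in the equation for $g$ are even in $\theta$. The odd part of $g$ therefore lies in $\ker(\mu-\mathcal L)$. It has zero mass, so it vanishes. Thus $g^+=g^-$, and we write $z=z^\pm$.

Take for $g_{\rm app}$ the derivative of $\tilde M$ with respect to $U$ in the direction $\varphi$:
$$g_{\rm app}=\hat\varphi\tilde M+\tau hp\varphi'M .$$
Differentiating (9) with respect to $U$ gives $\|\mathcal Lg_{\rm app}+S\|_*\le Ch\|\varphi\|_{H^3}$. Also $\|\mu(g_{\rm app}-\hat\varphi M)\|_*\le Ch\mathcal N$. With $\psi=\mu\varphi-\beta U'$, equation (17) becomes
$$(\mu-\mathcal L)(\tilde Mz)=-\hat\psi M+o(\mathcal N).\tag{20}$$

Let $n(x)=\int Mz\,dp$. By (6),
$$\varrho[g]=\rho_U\hat\varphi+n+o(\mathcal N)\quad\text{in }H^1.\tag{21}$$
Since $\int g=0$, both $\int n$ and $\int\tilde Mz$ are $o(\mathcal N)$. Since $U\to U_*$, equation (18) becomes
$$\alpha\psi+A_*\varphi=Kn+o(\mathcal N)\quad\text{in }L^2.\tag{22}$$

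We have $A_*\ge0$ and $\|A_*U'\|_2=o(1)$, so
$$\operatorname{Re}\int A_*\varphi\,\bar\psi=\operatorname{Re}\mu\int A_*\varphi\,\bar\varphi+o(\mathcal N^2)\ge-o(\mathcal N^2).$$
Test (22) with $\bar\psi$, and apply (10) to (20). We obtain
$$
\begin{aligned}
\frac\alpha K\|\psi\|_2^2&\le\phantom{-}\operatorname{Re}\int n\bar\psi+o(\mathcal N^2),\\
\tfrac12\big(\|z_x\|^2+sh^2\|z_p\|^2\big)&\le-\operatorname{Re}\int n\bar\psi+o(\mathcal N^2).
\end{aligned}
$$
The coupling terms cancel when we add these inequalities. Hence $\|\psi\|_2+\|z_x\|+h\|z_p\|=o(\mathcal N)$, and (11) gives $\|z\|_V=o(\mathcal N)$.

Since $\varphi\perp U'$, we have $|\beta|\,\|U'\|_2\le\|\psi\|_2=o(\mathcal N)$. By (22), $\|A_*\varphi\|_2=o(\mathcal N)$. Moreover $\int\varphi U_*'=o(\mathcal N)$, so Lemma 1 gives $\|\varphi\|_{H^2}=o(\mathcal N)$. Finally, (21) and (19) give $\mathcal N=o(\mathcal N)$. ∎

### End of the proof of Theorem A

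We use the generalized principle of linearized stability [10, Theorem 2.1 and Remarks 2.2(b),(c)] in the following form.

> Consider $\dot X+\mathsf AX=\mathsf F(X)$, where $\mathsf A:E_1\to E_0$ has maximal $L^2$-regularity and $\mathsf F$ is $C^1$ from $E_{1/2}=(E_0,E_1)_{1/2,2}$ to $E_0$. Suppose an equilibrium lies on a finite-dimensional $C^1$ manifold of equilibria whose tangent space is the kernel of the linearization. Suppose that $0$ is semisimple and the rest of the spectrum has negative real part. Then the equilibrium is Lyapunov stable in $E_{1/2}$, and nearby solutions converge exponentially to points of the manifold.

Take $E_j=H^{2+2j}(\mathbb T^2\times S^1)\times H^{3+2j}(\mathbb T^2)$, with first component $f-1/2\pi$ of mean zero. Let $-\mathsf A$ be the diagonal diffusion operator in (2). Since $H^2$ is an algebra in dimension three, the remaining terms define a smooth map $E_{1/2}\to E_0$.

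The operator $\mathbb L$ has compact resolvent, and its generalized eigenfunctions are smooth. Suppose that $\operatorname{Re}\mu\ge0$ and $(\mu-\mathbb L)X\in\mathbb CX_0$. Subtract a multiple of $X_0$ so that $\int\varphi U'=0$. Proposition 6 then shows that $X\in\mathbb CX_0$. So the only spectrum in $\operatorname{Re}\mu\ge0$ is the algebraically simple eigenvalue $0$. The principle applies to the circle of translates of $(f,U)$ and proves stability.

For persistence, restrict to functions that are independent of $y$ and invariant under (3). There $\mathbb L$ is invertible, because $X_0$ is odd under (3). The implicit function theorem continues the steady state to all nearby parameters. The simple eigenvalue stays at $0$ by translation invariance. The rest of the spectrum stays in the open left half-plane by perturbation theory for sectorial operators. ∎

## 7. The uniform state

**Proof of Theorem B(1).** It suffices to exclude eigenvalues with $\operatorname{Re}\mu\ge0$. Spatially constant perturbations of zero mass decay. For a spatial frequency $\xi\ne0$, the eigenvalue problem for (2) is
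$$\Big(\mu+|\xi|^2+\frac{i\,\xi\cdot v}{\tau h^2}-sh^4\partial_\theta^2\Big)g=m_\xi(\theta)\,\varphi,\qquad (\alpha\mu+\kappa+|\xi|^2)\,\varphi=K\int g\,d\theta,$$
where $|m_\xi|\le C|\xi|^2$. Testing with $\bar g$ gives $\|g\|_2\le C|\varphi|$, so we may normalize $\varphi=1$. The second equation shows that $\mu$ and $\xi$ are bounded and that $|\int g|\ge\kappa/K$.

Suppose such eigenvalues exist along a sequence $h\to0$. Along a subsequence, $\xi$ is fixed and $g\rightharpoonup g_0$ in $L^2$. Multiplying the first equation by $h^2$ and passing to the limit gives $(\xi\cdot v)g_0=0$. Thus $g_0=0$, which contradicts $|\int g|\ge\kappa/K$. ∎

**Proof of Theorem B(2).** We return to the variables of (1) and write $\rho=\varrho[f]$.

A subset of $\mathbb T^2$ of area $a\le\frac12$ has perimeter at least $\min(\sqrt{4\pi a},2)$; see [11]. Hence every set $E$ satisfies $\|\mathbf 1_E-|E|\|_2\le\operatorname{Per}(E)/\sqrt{4\pi}$. By the coarea formula and Minkowski's inequality,
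$$\Big\|\phi-\int\phi\Big\|_{L^2(\mathbb T^2)}\le\frac{\|\nabla\phi\|_{L^1}}{\sqrt{4\pi}} .$$
Apply this at each $\theta$ and use Cauchy–Schwarz. With $I=\int|\nabla f|^2/f$, we get
$$\int\Big\|f(\cdot,\theta)-\int f\,d\mathbf x\Big\|_2\,d\theta\le\sqrt{\frac I{4\pi}}.\tag{23}$$

By [4], system (1) has a compact global attractor, which is bounded in $H^1\times H^4$ and consists of complete trajectories. By parabolic regularity and the maximum principle, these are smooth with $f>0$. Put $b_0=\chi(\tau+\sigma_x/\lambda)$. Consider the following modification of the Keller–Segel free energy:
$$\mathcal F=\int f\log f-\frac\chi\lambda\int\Big(\rho c-\frac{\sigma_c}2|\nabla c|^2-\frac\gamma2c^2\Big)+\frac{b_0}2\|\nabla c\|_2^2 .$$
It is continuous on the attractor. We have
$$-\partial_\theta B[c]=v\cdot\nabla c+\tau(\partial_v^2-\partial_{v^\perp}^2)c,\qquad \lambda\int f\,v\cdot\nabla c=\int c\,(\rho_t-\sigma_x\Delta\rho).$$
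These identities give
$$
\begin{aligned}
\dot{\mathcal F}={}&-\sigma_xI-\sigma_\theta\int\frac{f_\theta^2}f-\frac\chi\lambda\|c_t\|_2^2-b_0\sigma_c\|\Delta c\|_2^2-b_0\gamma\|\nabla c\|_2^2\\
&+\int f\Big(\chi\tau(\partial_v^2-\partial_{v^\perp}^2)-\big(\tfrac{\chi\sigma_x}\lambda+b_0\big)\Delta\Big)c .
\end{aligned}
$$

For each $\theta$, the operator in the last line has symbol bounded by $2b_0|\xi|^2$. By (23), that line is at most $b_0\sqrt{I/\pi}\,\|\Delta c\|_2$. The quadratic form
$$\sigma_xI-b_0\sqrt{I/\pi}\,\|\Delta c\|_2+b_0\sigma_c\|\Delta c\|_2^2$$
in $(\sqrt I,\|\Delta c\|_2)$ is positive definite when $b_0<4\pi\sigma_x\sigma_c$. This is the hypothesis.

So $\dot{\mathcal F}\le0$, with equality only at the uniform state. By LaSalle's principle, every trajectory in the attractor tends to the uniform state as $t\to\pm\infty$. Hence $\mathcal F$ is constant along it, and the trajectory is the uniform state. ∎

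**Proof of Corollary C.** Choose $K$ large and outside the finitely many null sets of Lemma 1. For each direction, $\rho_{U_*}$ then puts mass at least $1-\delta/2$ in $|x|<\delta$. Take $\lambda$ large and apply Theorems A and B(1). All conclusions persist for nearby parameters. ∎
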